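\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\title{Khovanskii bases for invariants of hyperelliptic curves}
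\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each tropical hyperelliptic curve defines a valuation on the ring of invariants of binary forms. We show that, in characteristic zero, Gordan's finiteness theorem does not survive the passage to initial forms for these valuations.

First, we decide whether Igusa's ring has a finite Khovanskii basis at every genus two tropical curve, apart from the theta graphs whose two shortest edges have a ratio strictly between $19/6$ and $5$. On an open set of theta graphs there is no such basis, and the same holds for the coordinate ring of $M_2$ and for Siegel modular forms. Second, we prove that the toric degenerations near the equilateral theta graph form an infinite staircase, governed by a rank two cluster algebra and ending at the ratio $1+\sqrt3$.

Finally, we show that finiteness fails on an open set in every genus $g\geq 2$, and for a proportion of tropical hyperelliptic curves that tends to one with $g$.
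\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic zero with the trivial valuation, and let $R=k[A,B,C,D]$ be the ring of even degree invariants of binary sextics~\cite{Igusa60}. A genus two tropical curve $\Gamma$ can be viewed in three ways:
\begin{enumerate}[(i)]
\item as the minimal Berkovich skeleton of a curve over a valued extension of $k$;
\item as a double cover of a metric tree with six leaves;
\item as a valuation $v_\Gamma$ on $R$, recording the valuation of each invariant at a generic lift of $\Gamma$.
\end{enumerate}
The function $\Gamma\mapsto v_\Gamma(f)$ is the tropicalization of the invariant $f$. Because of cancellations, it is not determined by the tropicalizations of $A,B,C,D$. A \emph{Khovanskii basis} at $\Gamma$ is a set of invariants whose initial forms generate the associated graded algebra $\gr_\Gamma R$~\cite{KM}. Equivalently, every invariant can be written as a polynomial in this set with no cancellation of leading terms.

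Cueto and Markwig set the goal of computing a Khovanskii basis of $R$ in~\cite[Section 8]{CM}. Their invariant $j_4=j_2-4j_3$ is a first step of the natural procedure, which finds a cancellation and adjoins the result. There are good reasons to expect this procedure to stop. In genus one the $j$-invariant suffices. For ordered points on a line, the Pl\"ucker coordinates work for all trees at once~\cite{SS}. Moreover, by work of Liu~\cite{Liu} and Helminck~\cite{Hel}, finitely many invariants determine the skeleton of a genus two curve.

Our first main result shows that, in general, the procedure never stops. We label the cones of $M_2^{\trop}$ as in~\cite{CM}, so dumbbells have Type (I) and theta graphs have Type (II).

\begin{theorem}\label{thm:main}
Five explicit invariants, of degrees $2,4,6,10$ and $12$, form a Khovanskii basis of $R$ at every $\Gamma\in M_2^{\trop}$ outside Type (II). If $\Gamma$ is a theta graph with edge lengths $L_0\leq L_1\leq L_2$, then:
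\begin{enumerate}[(i)]
\item for $L_1/L_0<1+\sqrt3$, there is a finite Khovanskii basis at $\Gamma$;
\item for $1+\sqrt3\leq L_1/L_0\leq 3$, there is one if and only if $L_1/L_0$ is rational;
\item for $3<L_1/L_0\leq 19/6$, and for $L_1/L_0\geq 5$, there is none.
\end{enumerate}
In the negative cases of (ii) and (iii), neither the coordinate ring $k[M_2]$ nor the ring of Siegel modular forms of degree two has a finite Khovanskii basis at $\Gamma$.
\end{theorem}

\noindent
The last assertion means that the obstruction belongs to $M_2$ itself, and not to Igusa's compactification. The classification is not complete: we do not decide the range $19/6<L_1/L_0<5$ (see Remark~\ref{rm:gap}).

Finite Khovanskii bases give toric degenerations~\cite{And,KM}. Our second result describes those arising in case (i). For generic edge lengths, it also determines all the normal ones, with no range excluded.

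\begin{theorem}\label{thm:staircase}
There is an explicit increasing sequence $1,2,\frac52,\frac83,\frac{19}7,\ldots$ with limit $1+\sqrt3$ such that, for theta graphs with $L_1/L_0$ strictly between two given consecutive terms, $\gr_\Gamma R$ is a fixed normal affine semigroup algebra. The degrees needed to generate these algebras tend to infinity along the sequence.

If $\Gamma\in M_2^{\trop}$ has three edges with $\QQ$-linearly independent lengths, then $\gr_\Gamma R$ is finitely generated and normal if and only if $\Gamma$ is a theta graph with $L_1/L_0<1+\sqrt3$.
\end{theorem}

\noindent
The invariants that govern the steps have degrees $4,6,8,18,28,66,\ldots$. They obey the exchange relations of a rank two cluster algebra~\cite{FZ}; see~\eqref{eq:exchange}.

The closest precedent is an example of Liu--Xu--Zhuang~\cite[Section 6]{LXZ}. For valuations at the node of a plane cubic, they found a staircase followed by a range where finite generation is equivalent to rationality. Cases (i) and (ii) of Theorem~\ref{thm:main} follow this pattern, once a suitable nodal curve has been located in the boundary of $M_2$. Our triangles and their lattice point counts appear in the symplectic staircase of Cristofaro-Gardiner--Kleinman~\cite{CGK}. For the relation of such staircases to unicuspidal curves and cluster variables, see~\cite{MS,Uni}. Case (iii) is different, since the failure occurs on open sets and includes divisorial valuations. Its mechanism is a non-torsion divisor class on a curve. This idea goes back to Zariski~\cite{Zar}, and was applied to Khovanskii bases of rational curves by Ilten--Wrobel~\cite{IW}.

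\smallskip

Our third result concerns higher genus. Let $R^{(g)}$ be the ring of even degree invariants of binary forms of degree $2g+2$. A tropical hyperelliptic cover of genus $g$ is determined by a metric tree $T\in M_{0,2g+2}^{\trop}$, which again defines a valuation on $R^{(g)}$.

\begin{theorem}\label{thm:genusg}
For every $g\geq2$ there is a non-empty open subset of $M_{0,2g+2}^{\trop}$ on which $R^{(g)}$ has no finite Khovanskii basis.

Moreover, choose $T$ by taking a uniformly random trivalent tree with $2g+2$ labeled leaves, and uniformly random edge lengths with sum one. With probability tending to one as $g\to\infty$, the ring $R^{(g)}$ has no finite Khovanskii basis at $T$.
\end{theorem}

\noindent
The second statement holds because the genus two obstruction is already present in a cluster of four branch points.

In Section~\ref{sec:igusa} we treat all types other than (II), and reduce Type (II) to a problem on the weighted plane $\PP(1,2,3)$. Theorems~\ref{thm:main} and~\ref{thm:staircase} are proved in Sections~\ref{sec:curves}--\ref{sec:beyond}. In each case we bound the leading exponents by restricting to rational curves, and show that the bound is sharp by counting lattice points. Section~\ref{sec:genusg} contains the proof of Theorem~\ref{thm:genusg}. No computer calculations are needed.

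\section{Tropical moduli spaces and Khovanskii bases}\label{sec:prelim}

In this section, we define the valuations under study and record their formal properties. A tree $T\in M_{0,n}^{\trop}$ determines a boundary stratum of $\overline{M}_{0,n}$. We let $v_T$ be the monomial valuation along this stratum that assigns to each boundary divisor the length of the corresponding edge. These valuations form the skeleton of $M_{0,n}$, and they depend continuously on $T$~\cite{ACP}. For $f$ regular on $M_{0,n}$, the number $v_T(f)$ is the minimum of $\val f(\underline\alpha)$ over all configurations $\underline\alpha$ with tropicalization $T$, defined over valued extensions of $k$.

Ratios of invariants of the same degree are rational functions on $M_{0,n}$. Hence $v_T$ is defined on homogeneous invariants up to adding a multiple of the degree. Nothing below depends on this choice.

For $n=6$ we write $v_\Gamma=v_T$, where $\Gamma$ is the genus two curve covering $T$. By~\cite[Section 5]{CM}, a theta graph covers the snowflake tree with lengths $L_0/2,L_1/2,L_2/2$. A dumbbell with bridge $L_0$ and loops $L_1,L_2$ covers the caterpillar tree with lengths $L_1/2,\,2L_0,\,L_2/2$. The five remaining types lie in the closure of the Type (I) cone.

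\begin{definition}
Let $\mathcal A$ be a finitely generated, non-negatively graded domain with $\mathcal A_0=k$, and let $v$ be a valuation on its homogeneous elements, trivial on $k$. We set
\[
\gr_v\mathcal A:=\bigoplus_{n,\lambda}\ \{f\in \mathcal A_n: v(f)\geq\lambda\}\big/\{f\in \mathcal A_n: v(f)>\lambda\}.
\]
A set of homogeneous elements is a \emph{Khovanskii basis} if their classes generate this algebra. For a ring without a grading, we omit the index $n$.
\end{definition}

Thus a finite Khovanskii basis exists if and only if $\gr_v\mathcal A$ is finitely generated.

\begin{lemma}\label{lm:formal}
Let $\mathcal B$ be a finite Khovanskii basis of $\mathcal A$.
\begin{enumerate}[(a)]
\item Each homogeneous $f$ is a linear combination of monomials in $\mathcal B$ of the same degree and of value at least $v(f)$.
\item For homogeneous $f\neq0$ of positive degree, $\gr_v(\mathcal A[1/f]_0)$ is finitely generated.
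\item If $v$ is centered at a closed point $o\in\Proj \mathcal A$, then $\gr_v\mathcal O_o$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), subtract from $f$ a combination of monomials with the same class, and repeat. This stops because $v$ takes finitely many values on $\mathcal A_n$. The algebra in (b) is the degree zero part of the localization of $\gr_v\mathcal A$ at the class of $f$. For (c), choose $f$ not vanishing at $o$. Then $\mathcal O_o$ is obtained from $\mathcal A[1/f]_0$ by inverting functions whose classes are non-zero constants, so the two graded algebras agree.
\end{proof}

\section{Igusa invariants and the Joubert resolvent}\label{sec:igusa}

We begin by replacing $A,B,C,D$ with more convenient generators. The following facts are classical; see~\cite{DO} and~\cite[Section 2]{HMSV}. The ring of invariants of six ordered points on $\PP^1$ is the coordinate ring of the Segre cubic
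\[
X_1+\cdots+X_6=X_1^3+\cdots+X_6^3=0 .
\]
The group $\Sym_6$ permutes the $X_a$ through its outer automorphism, twisted by the sign character. The fifteen sums $X_a+X_b$ are non-zero multiples of the fifteen bracket products $[ij][lm][pq]$ indexed by perfect matchings. The three matchings containing a given pair correspond to three disjoint pairs $\{a,b\}$. The strictly semistable configurations map to the nodes, which are the permutations of $(1:1:1:-1:-1:-1)$. The smooth locus is an open subset of $\overline M_{0,6}$.

Let $\sigma_i$ be the elementary symmetric functions of the $X_a$. Since $\sigma_1=\sigma_3=0$, we get $R=k[\sigma_2,\sigma_4,\sigma_6,\sigma_5^2]$ and
\begin{equation}\label{eq:resolvent}
\prod_{a=1}^6(Z-X_a)=\Psi(Z^2)-\sigma_5Z,\qquad\text{where }\ \Psi(W):=W^3+\sigma_2W^2+\sigma_4W+\sigma_6 .
\end{equation}
The function $\sigma_5$ is alternating of degree five in each point, so it is a multiple of $\prod_{i<j}[ij]$. We rescale the discriminant so that $D=\sigma_5^2$, and set
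\[
x:=2\sigma_2,\qquad y:=2\sigma_4,\qquad z:=8\sigma_6,\qquad S:=k[x,y,z],\qquad\text{so that }\ R=S[D].
\]
\emph{From now on we divide the degrees of all invariants by two}, so $x,y,z,D$ have degrees $1,2,3,5$. Up to scalars, the two coefficients of the depressed form of $\Psi$ and its discriminant are
\begin{equation}\label{eq:PQE}
\begin{gathered}
P:=x^2-6y,\qquad Q:=2x^3-18xy+27z,\\
E:=(Q^2-4P^3)/27=4x^2(xz-y^2)+32y^3-36xyz+27z^2 .
\end{gathered}
\end{equation}

\subsection{Type (I) and its specializations}

\begin{proposition}\label{pr:dumbbell}
If $\Gamma$ is not of Type (II), then $\{x,P,Q,D,E\}$ is a Khovanskii basis at $\Gamma$. If $\Gamma$ has Type (I) and $\QQ$-linearly independent edge lengths, then
\[
\gr_\Gamma R\cong k[x,P,Q,D,E]/(Q^2-4P^3),
\]
where the five symbols on the right are independent variables.
\end{proposition}

\begin{proof}
First assume that the caterpillar has $\QQ$-linearly independent lengths $\ell_1,\mu,\ell_2$, where $\mu$ is the middle one and $\ell_1<\ell_2$. The middle edge splits the leaves into two triples. We normalize $v=v_\Gamma$ so that the six matchings pairing one triple with the other have value zero. Each of the other nine has value $\mu$, plus $\ell_i$ for each $i$ such that it contains the $i$-th cherry. Likewise, $v(\sigma_5)=3\mu+\ell_1+\ell_2$.

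The center of $v$ is a node, say $(1:1:1:-1:-1:-1)$, so $v(x)=0$. Exactly one matching contains both cherries. After relabeling, the matchings containing the second cherry correspond to $X_1+X_4$, $X_2+X_5$, $X_3+X_6$, and those containing the first to $X_1+X_5$, $X_2+X_4$, $X_3+X_6$. Taking differences of sums gives
\[
v(X_1-X_2)=\mu+\ell_1,\qquad v(X_1-X_3)=\mu .
\]
By~\eqref{eq:resolvent}, we have $\Psi(W)=\prod_{a\leq3}(W-X_a^2)+\sigma_5\Lambda(W)$, where $\Lambda$ is the quadratic polynomial with $\Lambda(X_a^2)=X_a$ for $a\leq3$. In Newton's interpolation formula for $\Lambda$, the only denominators are the sums $X_a+X_b$ with $a,b\leq 3$, which have value zero. So the coefficients of $\Lambda$ have non-negative value.

Substitute $W=X_3^2+(X_1^2-X_3^2)W'$ in $\Psi$ and divide by $(X_1^2-X_3^2)^3$. The result is
\[
W'(W'-1)(W'-1-\varepsilon)\qquad\text{with }v(\varepsilon)=\ell_1,
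\]
up to a quadratic polynomial whose coefficients have value at least $\ell_1+\ell_2>2\ell_1$. The depressed form of $W'(W'-1)^2$ has both coefficients non-zero. We conclude that
\[
v(x)=0,\quad v(P)=2\mu,\quad v(Q)=3\mu,\quad v(E)=6\mu+2\ell_1,\quad v(D)=6\mu+2\ell_1+2\ell_2 .
\]
The monomials $x^iP^jQ^\epsilon E^lD^m$ with $\epsilon\in\{0,1\}$ form a basis of $R$, and those of a given degree have distinct values. Hence the value of a homogeneous invariant is the least value of a monomial in its expansion. By continuity, this identity holds on the closure of the Type (I) cone, which proves the first claim. The second follows from the same basis, since $v(E)>v(Q^2)$.
\end{proof}

\subsection{Reduction of Type (II) to a surface}

The functions $e_1:=y/x^2$ and $e_2:=E/x^6$ are local coordinates at the smooth point $o:=(1:0:0)$ of $\Proj S=\PP(1,2,3)$. For real $s\geq1$, let $v_s$ be the monomial valuation with
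\[
v_s(e_1)=1,\qquad v_s(e_2)=s.
\]
We identify $f\in S_n$ with the power series $f/x^n$, and write $\gr_sS$ for the graded algebra of $v_s$.

\begin{proposition}\label{pr:theta}
Let $\Gamma$ be a theta graph with lengths $L_0\leq L_1\leq L_2$, and set $s:=1+L_1/L_0$. Then $\gr_\Gamma R$ is the polynomial ring over $\gr_sS$ in the class of $D$.
\end{proposition}

\begin{proof}
Near the point $(0:0:0:0:1:-1)$ we write $X_5=1-2\eta$, $X_6=-1-2\eta$ and
\[
(X_1,\ldots,X_4)=(\eta+u_1+u_2+u_3,\ \eta+u_1-u_2-u_3,\ \eta-u_1+u_2-u_3,\ \eta-u_1-u_2+u_3).
\]
The Segre cubic becomes $\eta(1+\eta^2-u_1^2-u_2^2-u_3^2)=2u_1u_2u_3$, so the $u_i$ are local coordinates. The three planes $u_i=\eta=0$ are boundary divisors. Thus the point is a snowflake stratum, and we may take $v_\Gamma$ to be monomial with $v_\Gamma(u_i^2)=L_{i-1}$.

Every signed permutation of the $u_i$ is induced by a permutation of the $X_a$, possibly followed by $X\mapsto -X$. Hence, for $f\in R_n$, the function $f/x^n$ is a power series in the elementary symmetric functions $\varepsilon_1,\varepsilon_2,\varepsilon_3$ of the $u_i^2$. Their lexicographic leading terms $u_1^2$, $u_1^2u_2^2$, $u_1^2u_2^2u_3^2$ are terms of least weight, and are algebraically independent. So $v_\Gamma$ is monomial in the $\varepsilon_i$, with increasing weights $L_0$, $L_0+L_1$ and $L_0+L_1+L_2$.

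The discriminant vanishes to order two on each boundary plane and nowhere else, so $e_3:=D/x^5$ is a unit times $\varepsilon_3$. On the plane $u_3=0$ we have
\begin{equation}\label{eq:plane}
\Psi(W)=(W-1)\big(W-(u_1+u_2)^2\big)\big(W-(u_1-u_2)^2\big).
\end{equation}
Therefore $e_2$ is a unit times $\varepsilon_2$ modulo $\varepsilon_3$, and $e_1$ is a unit times $\varepsilon_1$ modulo $(\varepsilon_2,\varepsilon_3)$. A triangular change of coordinates of this kind preserves a monomial valuation with increasing weights. So $v_\Gamma$ is monomial in $e_1,e_2,e_3$, with the same weights. The claim follows because elements of $S$ expand in $e_1$ and $e_2$ alone.
\end{proof}

\section{Two rational curves in the boundary}\label{sec:curves}

In this section, we set up the tools for computing $\gr_sS$. Fix local coordinates at $o$ in which $v_s$ is monomial with weights $(1,s)$. Writing $\init_s(f)$ for the part of $f$ of least weight, we identify $\gr_sS$ with the span of the forms $t^n\init_s(f)$ for $f\in S_n$. The \emph{leading exponent} of $f$ is the exponent $(i,j)$ in $\init_s(f)$ with the smallest $j$. The resulting triples $(n,i,j)$ form a semigroup $\Sigma\subset\ZZ^3$. If $\Sigma$ is finitely generated, then elements realizing its generators form a Khovanskii basis, by successive cancellation of leading terms.

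The number of elements of $\Sigma$ of degree $n$ is $h(n):=\dim S_n$. The Hilbert series of $S$ gives
\begin{equation}\label{eq:hilbert}
h(0)=1,\qquad h(n)-h(n-6)=n\quad\text{for }n\geq1 .
\end{equation}
For a polygon $\Pi$, we let $k[\Pi]$ be the semigroup algebra of the lattice points $(n,i,j)$ with $(i,j)\in n\Pi$.

Upper bounds for $v_s$ will come from the following observation. If the two coordinates have orders $\omega_1,\omega_2\leq\infty$ along a branch through $o$, then on that branch
\begin{equation}\label{eq:branch}
\ord(f)\geq\min\{\omega_1,\ \omega_2/s\}\cdot v_s(f).
\end{equation}

\medskip\noindent\textbf{The cuspidal curve.}
The irreducible curve $\cC=\{E=0\}$ is parameterized by $\Psi=(W+u)^2(W+w)$, that is,
\[
(x,y,z)=(4u+2w,\ 2u^2+4uw,\ 8u^2w).
\]
It passes through $o$ at $u=0$, where $e_1$ has order one. The restrictions of $x,y,z$, and hence those of all $f\in S$, satisfy
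\begin{equation}\label{eq:cusp}
(\partial_u-2\partial_w)f|_{\cC}=0\qquad\text{at }u=w .
\end{equation}

\medskip\noindent\textbf{The nodal curve.}
Consider the irreducible invariant of degree six
\[
N:=xyz-y^3-z^2 .
\]
The curve $\cN=\{N=0\}$ is parameterized by $(x,y,z)=(u+w,\ uw,\ u^2w)$. It has a node at $o$, with branches $u=0$ and $w=0$. Thus
\begin{equation}\label{eq:node}
\ord_u(f|_\cN)+\ord_w(f|_\cN)\leq n\qquad\text{for all }f\in S_n\text{ not divisible by }N .
\end{equation}
Substituting each parameterization into the other equation yields
\begin{equation}\label{eq:cross}
E|_\cN=u^4w(4u-w),\qquad N|_\cC=8u^5(2w-u).
\end{equation}
In particular, $(e_1,e_2)$ has orders $(1,4)$ on the branch $u=0$ of $\cN$, and $(1,1)$ on the branch $w=0$.

Factor $N=\xi_1\xi_2$ in the completed local ring at $o$, where $\xi_2$ vanishes on the branch $u=0$. Then $\xi_1,\xi_2$ are local coordinates, with $e_2\in(\xi_2,\xi_1^4)$ and $\xi_2\in(e_2,e_1^4)$. Hence, for $1\leq s\leq4$, the valuation $v_s$ is also monomial in $(\xi_1,\xi_2)$ with weights $(1,s)$. \emph{We use the coordinates $(\xi_1,\xi_2)$ when $s\leq4$, and $(e_1,e_2)$ when $s>4$.} Notice that the two orders in~\eqref{eq:node} are the exponents of the lowest pure powers of $\xi_1$ and $\xi_2$ in $f$.

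\section{An infinite staircase of invariants}\label{sec:staircase}

This section treats the range $s<2+\sqrt3$. Set $c_r=3$ for $r$ even and $c_r=2$ for $r$ odd. Define
\[
m_{-1}=m_0=1,\qquad m_{r+1}=c_{r+1}m_r-m_{r-1},
\]
so the sequence reads $1,1,1,2,3,7,11,26,\ldots$. For $r\geq0$ we put
\[
p_r:=m_{r+1},\qquad q_r:=m_{r-1},\qquad d_r:=p_r+q_r=c_{r+1}m_r,\qquad s_r:=p_r/q_r .
\]
We have the identities
\begin{equation}\label{eq:markov}
p_{r+1}q_r-p_rq_{r+1}=c_rp_rq_r-c_{r+1}m_r^2=1 .
\end{equation}
Indeed, the first equality follows from the recursion. The middle expression equals one for $r=0$, and its values at $r$ and $r+1$ both equal $6m_rm_{r+1}-c_rm_{r+1}^2-c_{r+1}m_r^2$.

By~\eqref{eq:markov}, the integers $p_r$ and $q_r$ are coprime and the sequence $s_r=1,2,3,\frac72,\frac{11}3,\ldots$ is increasing. Furthermore, $s_r+1/s_r=4-c_{r+1}/(p_rq_r)$, so $s_r$ converges to $2+\sqrt3$.

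We define $G_0:=y$, $G_1:=z$, and the remaining $G_r$ by the exchange relations
\begin{equation}\label{eq:exchange}
G_{r-1}\,G_{r+1}=G_r^{\,c_r}+N^{m_r}\qquad(r\geq1).
\end{equation}
The first assertion below is a homogeneous form of the Laurent phenomenon~\cite{FZ}.

\begin{lemma}\label{lm:cluster}
Each $G_r$ is an irreducible polynomial in $S$ of degree $d_r$. It satisfies $v_s(G_r)=\min\{p_r,sq_r\}$ for $1\leq s\leq 4$. Its zero locus has a single branch at $o$, on which $(\xi_1,\xi_2)$ has orders $(q_r,p_r)$.
\end{lemma}

\begin{proof}
We first show by induction that $G_r\in S_{d_r}$ and $G_r|_\cN=u^{p_r}w^{q_r}$. This holds for $G_0$, $G_1$ and $G_2=xz-y^2$. Assume it holds up to $G_{r+1}$, with $r\geq 1$, and write $c=c_{r\pm1}$. Modulo $G_r$ we have $G_{r-1}G_{r+1}\equiv N^{m_r}$ and $G_{r-1}^c\equiv-N^{m_{r-1}}$. (For $r=1$, the latter reads $y^3\equiv-N$ modulo $z$.) Hence
\[
N^{m_{r-1}}\big(G_{r+1}^c+N^{m_{r+1}}\big)\equiv -N^{cm_r}+N^{m_{r-1}+m_{r+1}}=0 .
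\]
Since $N$ does not divide $G_r$, it follows that $G_{r+2}\in S$. The relations~\eqref{eq:exchange} are homogeneous because $c_rd_r=6m_r$, and they give the degree of $G_{r+2}$ and its restriction to $\cN$.

In particular, $\xi_1^{p_r}$ and $\xi_2^{q_r}$ occur in $G_r$. We claim that $v_{s_r}(G_r)\geq p_r$, so that the Newton polygon of $G_r$ is the segment joining $(p_r,0)$ and $(0,q_r)$. This is clear for $r\leq 1$. For the inductive step take $s=s_{r+1}$. Then $v_s(G_r)=p_r$, $v_s(G_{r-1})=p_{r-1}$ and
\[
v_s(N^{m_r})=m_r(1+s_{r+1})=m_r+m_{r+2}=c_rp_r .
\]
By~\eqref{eq:exchange}, $v_s(G_{r+1})\geq c_rp_r-p_{r-1}=p_{r+1}$, as claimed.

As $p_r$ and $q_r$ are coprime, $G_r$ is an irreducible power series, and its branch has the stated orders. Any non-constant factor of $G_r$ in $S$ restricts to a non-constant monomial on $\cN$, so it vanishes at $o$. Therefore $G_r$ is irreducible in $S$.
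\end{proof}

Let $\Delta_r$ be the triangle with vertices $(0,0)$, $(a_r,0)$ and $(0,b_r)$, where
\[
a_r:=\frac{p_r}{d_r}=\frac{m_{r+1}}{c_{r+1}m_r},\qquad b_r:=\frac{q_{r+1}}{d_{r+1}}=\frac{m_r}{c_rm_{r+1}},\qquad\text{so }\ a_rb_r=\frac16 .
\]
The next count is an instance of the period collapse studied in~\cite{CGK}. We include a short proof.

\begin{lemma}\label{lm:count}
The triangle $n\Delta_r$ contains exactly $h(n)$ lattice points.
\end{lemma}

\begin{proof}
For $r=0$ we are counting the non-negative solutions of $2i+3j\leq n$, so the claim holds. For $r\geq1$, consider the integral linear form $\lambda(n,i,j):=c_r(q_ri+p_rj)-m_rn$. It vanishes at $(1,a_{r-1},0)$, at $(1,0,b_r)$ and at $(0,p_r,-q_r)$. It is negative at $(1,0,0)$, and $\lambda(d_r,0,q_r)=1$ by~\eqref{eq:markov}. Thus
\[
\nu\longmapsto \nu+\max\{\lambda(\nu),0\}\,(0,p_r,-q_r)
\]
is a degree-preserving bijection of $\ZZ^3$. It fixes the cone over $\Delta_{r-1}\cap\Delta_r$ and sends $(d_r,0,q_r)$ to $(d_r,p_r,0)$. Hence it maps the cone over $\Delta_{r-1}$ onto the cone over $\Delta_r$.
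\end{proof}

\begin{proposition}\label{pr:staircase}
If $s_r\leq s<s_{r+1}$, then $\Sigma$ consists of all lattice points in the cone over $\Delta_r$, so $\gr_sS$ is finitely generated. If moreover $s\neq s_r$, then $\gr_sS=k[\Delta_r]$.
\end{proposition}

\begin{proof}
Let $f\in S_n$ be divisible by neither $G_r$ nor $G_{r+1}$. By B\'ezout's theorem on $\PP(1,2,3)$, its orders along the branches of these two curves at $o$ are at most $nd_r/6$ and $nd_{r+1}/6$. By~\eqref{eq:branch} and Lemma~\ref{lm:cluster}, these orders are at least $(p_r/s)v_s(f)$ and $q_{r+1}v_s(f)$. Hence
\[
v_s(f)\leq n\min\{sb_r,\ a_r\},
\]
and all exponents in $\init_s(f)$ lie in $n\Delta_r$.

The leading exponents of $G_r$ and $G_{r+1}$ are $(p_r,0)$ and $(0,q_{r+1})$, which are vertices of $d_r\Delta_r$ and $d_{r+1}\Delta_r$. By factoring an arbitrary homogeneous element, we see that $\Sigma$ lies in the cone over $\Delta_r$. Lemma~\ref{lm:count} forces equality.

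If $s\neq s_r$, the initial forms of $G_r$ and $G_{r+1}$ are monomials. Then $\gr_sS\subseteq k[\Delta_r]$, and the two sides have the same Hilbert function.
\end{proof}

\begin{example}
The cone over $\Delta_1$ is given by $i,j\geq0$ and $3i+8j\leq2n$. Its lattice points are generated by $(1,0,0)$, $(2,1,0)$, $(3,2,0)$ and $(4,0,1)$. So $\{x,\,y,\,z,\,xz-y^2,\,D\}$ is a Khovanskii basis at every theta graph with $L_1<2L_0$. For $2<L_1/L_0<5/2$ we also need an invariant of degree nine, such as $G_3=\big((xz-y^2)^3+N^2\big)/z$.
\end{example}

\section{Beyond the staircase}\label{sec:beyond}

We now analyze three further ranges of $s$, one at a time, and deduce the genus two results.

\subsection{The range $2+\sqrt3\leq s\leq4$}

\begin{proposition}\label{pr:irrational}
For $2+\sqrt3\leq s\leq4$, the algebra $\gr_sS$ is finitely generated if $s$ is rational. Otherwise, it equals $k[\Pi]$ for a polygon $\Pi$ with an irrational vertex.
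\end{proposition}

\begin{proof}
Set $\theta:=s/(1+s)$, and let $\Pi$ be the quadrilateral with vertices $(0,0)$, $(\theta,0)$, $(\frac16,\frac16)$ and $(0,1-\theta)$. It is convex because $(1+s)^2\geq6s$, and it degenerates to a triangle only for $s=2+\sqrt3$. If $N$ does not divide $f\in S_n$, then~\eqref{eq:node} gives
\[
v_s(f)\leq\min\{\ord_u(f|_\cN),\ s\ord_w(f|_\cN)\}\leq\theta n .
\]
So all exponents in $\init_s(f)$ lie in $n\Pi$. Since $N=\xi_1\xi_2$, we get $\gr_sS\subseteq k[\Pi]$.

The lattice points of $n\Pi$ are $(m+i,m)$ with $0\leq i\leq\theta n'$, and $(m,m+j)$ with $0\leq j\leq(1-\theta)n'$, where $m\geq0$ and $n':=n-6m\geq0$. For fixed $n'\geq1$, there are $n'$ of them if $\theta n'\notin\ZZ$, and $n'+1$ otherwise. When $s$ is irrational, \eqref{eq:hilbert} shows that $\gr_sS=k[\Pi]$.

Now let $s=p/q$ in lowest terms. In degree $p+q$, the same count shows that exactly one lattice point is missing from $\Sigma$. So one of $(p,0)$ and $(0,q)$ is the leading exponent of some $G\in S_{p+q}$. Then $v_s(G)=p$ and $N\nmid G$. By~\eqref{eq:node}, both $\xi_1^p$ and $\xi_2^q$ occur in $\init_s(G)$.

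On the toric surface $\Proj k[\Pi]$, the classes of $x$ and $N$ vanish simultaneously only at the two fixed points corresponding to $(\theta,0)$ and $(0,1-\theta)$. The class of $G$ vanishes at neither. Thus $k[\Pi]$ is a finite module over the algebra generated by these three classes, and so is its submodule $\gr_sS$.
\end{proof}

\subsection{The range $4<s\leq25/6$}
Here the obstruction comes from the gluing of the two branches of $\cN$.

\begin{proposition}\label{pr:nodal}
For $4<s\leq25/6$, setting $e_1=0$ maps $\gr_sS$ onto the span of $1$ and the monomials $t^ne_2^j$ with $0\leq5j<n$.
\end{proposition}

\begin{proof}
By~\eqref{eq:cross}, the lowest pure power of $e_1$ in $N$ is $e_1^5$. Since $\cN$ is singular at $o$, all terms of $N$ involving $e_2$ have weight at least $1+s>5$. So $\init_s(N)$ is a scalar multiple of $e_1^5$.

Let $n\geq1$ and suppose that $N$ does not divide $f\in S_n$. We claim that
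\begin{equation}\label{eq:strict}
v_s(f)<sn/5 .
\end{equation}
By~\eqref{eq:branch}, the orders of $f$ on the two branches of $\cN$ are at least $4v_s(f)/s$ and $v_s(f)/s$. So~\eqref{eq:node} gives $v_s(f)\leq sn/5$.

Suppose that equality holds. Then both bounds on the orders are attained. Since $s>4$, the only monomial that can attain either one is $e_2^j$ with $sj=v_s(f)$. Hence $n=5j$, the restriction $f|_\cN$ equals $\gamma u^{4j}w^j$ for some $\gamma\in k^*$, and $f/(x^ne_2^j)$ has the same limit at $o$ along both branches, namely the coefficient of $e_2^j$ in $f$. On the other hand, \eqref{eq:cross} gives
\[
\frac{f}{x^ne_2^j}\Big|_\cN=\gamma\Big(\frac{u+w}{4u-w}\Big)^j .
\]
The two limits are $\gamma(-1)^j$ and $\gamma4^{-j}$, which are different. This proves~\eqref{eq:strict}.

Since $s\leq25/6$, the leading exponent $(i,j)$ of such an $f$ satisfies $6i+25j\leq(25/s)(i+sj)<5n$. Therefore
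\[
\Sigma\subseteq\{(n,i,j)\in\ZZ_{\geq0}^3:\ 6i+25j<5n\}\ \cup\ \ZZ_{\geq0}\,(6,5,0).
\]
The elements of the right-hand side with $i\geq5$ form its translate by $(6,5,0)$. Those with $i\leq4$ and a given degree $n\geq1$ are described by $i+5j\leq n-1$, so there are $n$ of them. By~\eqref{eq:hilbert}, the inclusion is an equality. Thus each $t^ne_2^j$ with $5j<n$ lies in the image. Conversely, if $e_2^j$ occurs in $\init_s(f)$, then $N\nmid f$ and~\eqref{eq:strict} applies.
\end{proof}

\subsection{The range $s\geq6$}
Here the obstruction comes from the cusp of $\cC$.

\begin{proposition}\label{pr:cuspidal}
For $s\geq6$, setting $e_2=0$ maps $\gr_sS$ onto the span of $1$ and the monomials $t^ne_1^i$ with $0\leq i<n$.
\end{proposition}

\begin{proof}
Let $n\geq1$ and suppose that $E$ does not divide $f\in S_n$. The form $u^n$ violates~\eqref{eq:cusp}, so $v_s(f)\leq\ord_u(f|_\cC)<n$. The leading exponent of $f$ then satisfies $i+6j\leq i+sj<n$. Since $E$ has leading exponent $(0,1)$, we obtain
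\[
\Sigma\subseteq\{(n,i,j)\in\ZZ_{\geq0}^3:\ i+6j<n\}\ \cup\ \ZZ_{\geq0}\,(6,0,1).
\]
By~\eqref{eq:hilbert}, the right-hand side has $h(n)$ elements of degree $n$, so equality holds. Thus each $t^ne_1^i$ with $i<n$ lies in the image. Conversely, if $e_1^i$ occurs in $\init_s(f)$, then $E\nmid f$ and $i=v_s(f)<n$.
\end{proof}

\subsection{Proofs of the genus two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{pr:dumbbell}. For theta graphs, Proposition~\ref{pr:theta} reduces the problem to $\gr_sS$ with $s=1+L_1/L_0$. The positive cases follow from Propositions~\ref{pr:staircase} and~\ref{pr:irrational}.

In each negative case, Propositions~\ref{pr:irrational}--\ref{pr:cuspidal} provide a graded quotient of $\gr_sS$ which is the algebra of a semigroup whose cone is not a closed rational polyhedral cone. Hence neither $\gr_sS$ nor any of its Veronese subalgebras is finitely generated.

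By~\cite{Igusa60} we have $k[M_2]=R[1/D]_0$. By Proposition~\ref{pr:theta}, its graded algebra is the fifth Veronese subalgebra of $\gr_sS$, so it is not finitely generated. Finally, $k[M_2]$ is also the degree zero part of the ring of Siegel modular forms with the cusp form $\chi_{10}$ inverted~\cite{Igusa67}. Lemma~\ref{lm:formal}(b) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:staircase}]
The sequence is $(s_r-1)_{r\geq1}$. For $s_r<s<s_{r+1}$ we have $\gr_\Gamma R=k[\Delta_r][D]$. The vector $(d_{r+1},0,q_{r+1})$ is primitive and spans an extremal ray, so a generator of degree $d_{r+1}$ is needed.

Now assume that the three lengths are $\QQ$-linearly independent. In Type (I), the algebra in Proposition~\ref{pr:dumbbell} is not normal. In Type (II), $s$ is irrational, so $\gr_sS$ is the semigroup algebra of $\Sigma$. By Propositions~\ref{pr:staircase} and~\ref{pr:irrational}, it remains to exclude $s>4$.

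In that range $x,y,E,N$ give the elements $(1,0,0)$, $(2,1,0)$, $(6,0,1)$, $(6,5,0)$ of $\Sigma$, which generate the group $\ZZ^3$. If $\gr_sS$ were finitely generated and normal, it would equal $k[\Pi]$ for a rational polygon $\Pi$ in the first quadrant containing $(0,0)$, $(\frac56,0)$ and $(0,\frac16)$. The lattice perimeter of $\Pi$ would then exceed one. By Pick's theorem, half of this perimeter is the linear coefficient of the number of lattice points in $n\Pi$, for sufficiently divisible $n$. This contradicts the formula $h(n)=n^2/12+n/2+1$, valid for $6\mid n$.
\end{proof}

\begin{remark}\label{rm:gap}
For $25/6<s<6$, the bounds coming from $\cC$ and $\cN$ allow more than $h(n)$ exponents, and our method gives no answer. The first task in this range is to compute the supremum of $v_s(f)/\deg f$. The corresponding problem on $\PP^2$ is the subject of the Nagata type conjecture in~\cite{DHKRS}. We also point out that the proofs of Propositions~\ref{pr:nodal} and~\ref{pr:cuspidal} require characteristic zero: they use that $-4$ is not a root of unity, and that $n\neq0$ in $k$.
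\end{remark}

\section{Hyperelliptic curves of higher genus}\label{sec:genusg}

In this section, we prove Theorem~\ref{thm:genusg}. Its two assertions are established separately.

\subsection{An open set in every genus}
The curve $\cC$ has an analogue for all $g$, given by the forms with two roots of multiplicity $g$. In place of a lattice point count, we use a positivity argument.

\begin{proposition}\label{pr:open}
For each $g\geq2$ there is a constant $M$ with the following property. Suppose that $T$ has a trivalent vertex whose branches contain $2$, $g$ and $g$ leaves, and that the corresponding edges at this vertex have lengths $\ell_0,\ell_1,\ell_2$ with $\ell_1,\ell_2\geq2M\ell_0$. Then $R^{(g)}$ has no finite Khovanskii basis at $T$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the curve.} We restrict invariants to the forms
\[
X^gY^g(a_0X^2+a_1XY+a_2Y^2).
\]
By torus invariance, $f\in R^{(g)}_n$ becomes a form $f_0a_1^{2n}+f_1a_1^{2n-2}a_0a_2+\cdots$ of degree $n$ in $a_1^2$ and $a_0a_2$. This defines a morphism $\PP^1\to\Proj R^{(g)}$. Let $o$ be the image of the point $a_1^2=4a_0a_2$. The corresponding form is stable, and no other point of $\PP^1$ gives the same root multiplicities, so $o$ has a single preimage. We let $I$ be the ideal of the image curve, and write $\ord(f)$ for the order of the restriction of $f$ at $a_1^2=4a_0a_2$.

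We claim that $\ord(f)<n$ whenever $f\notin I$ and $n\geq1$. Put $F_0=X^{g+1}Y^{g+1}$. The forms $X^{g+2}Y^g$ and $X^gY^{g+2}$ are tangent to the $\mathrm{SL}_2$-orbit of $F_0$. So the form with $(a_0,a_1,a_2)=(\varepsilon,1,\varepsilon)$ is equivalent to $F_0+\varepsilon^2F_1+O(\varepsilon^3)$ for some $F_1$. The differential of $f$ at $F_0$ is torus invariant, so by Euler's formula it is $2nf_0$ times the middle coefficient. Hence $f_1=-\kappa nf_0$, with $\kappa$ independent of $f$.

The quadratic invariant, which we again call $x$, restricts to a non-zero multiple of $(g+1)a_1^2-2(g+2)a_0a_2$. Thus $\kappa=2(g+2)/(g+1)\neq4$. It follows that $(a_1^2-4a_0a_2)^n$ is not a restriction, which proves the claim. We also see that $x(o)\neq0$.

\smallskip\noindent
\textbf{Step 2: the valuation.} Rescale so that $\ell_0=1/2$, normalize $v=v_T$ by $v(x)=0$, and put $\ell=\min\{\ell_1,\ell_2\}$. Up to equivalence, a form with tree $T$ is
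\[
\prod_{i=1}^g(X-\beta_iY)(Y-\beta_i'X)\cdot(a_0X^2+a_1XY+a_2Y^2),
\]
where the $\beta_i,\beta_i'$ have valuation at least $\ell$, the $a_i$ are units, and $\val(a_1^2-4a_0a_2)=1$. Therefore
\begin{equation}\label{eq:sandwich}
\min\{\ord(f),\ell\}\leq v(f)\leq\ord(f).
\end{equation}
For the upper bound, multiply all $\beta_i,\beta_i'$ by $\gamma\in k^*$. This does not change $T$, and $f$ becomes a polynomial in $\gamma$ whose constant term has valuation $\ord(f)$.

By Step 1, $v(f)/\deg f<1$ for all non-constant homogeneous $f\notin I$. If there were a finite Khovanskii basis, Lemma~\ref{lm:formal}(a) would show that the supremum of these ratios is attained by one of its elements. So it suffices to prove that the supremum equals one.

\smallskip\noindent
\textbf{Step 3: the supremum.} Let $H$ be the ample $\QQ$-divisor class $\mathcal O(1)$. Choose $f_*\notin I$ vanishing at $o$, and set $e:=f_*/x^{\deg f_*}$. Choose a positive multiple $M$ of $\ord(f_*)$ such that $MH$ is Cartier and $I_M$ generates the ideal sheaf of the curve. These choices depend only on $g$.

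Let $\mathfrak a$ be the ideal sheaf that is generated at $o$ by $I$ and $e^{M/\ord(f_*)}$, and is trivial elsewhere. Let $Z$ be the exceptional Cartier divisor of its blow-up. The base locus of the sections $I_M$ of $MH-Z$ consists of the strict transform of the curve and at most one point of $Z$. The pullback of $MH-Z$ to $\PP^1$ has degree $M-M=0$. So $MH-Z$ is nef.

Since $M'H-Z$ is ample for large $M'$, the class $(M+\delta)H-Z$ is ample for every rational $\delta>0$~\cite[Section 1.4]{Laz}. For large and divisible $m$, we thus obtain $f\notin I$ of degree $m(M+\delta)$ lying in $\mathfrak a^m$. Our hypothesis says $\ell\geq M$, so~\eqref{eq:sandwich} gives $v(\mathfrak a)\geq M$. Hence $v(f)/\deg f\geq M/(M+\delta)$, and we let $\delta\to0$.
\end{proof}

\subsection{Clusters of four branch points}
For $m\geq1$, let $U_m$ be the ring of symmetric polynomials on the hyperplane $\beta_1+\cdots+\beta_m=0$, with its usual grading. A rooted binary metric tree $T$ with $m$ leaves defines a valuation on $U_m$ as follows. For each interior vertex $\nu$, choose leaves $i,j$ in the two branches below $\nu$ and set $\delta_\nu:=\beta_i-\beta_j$. These are linear coordinates on the hyperplane. We let $v_T$ be the monomial valuation giving $\delta_\nu$ the distance from $\nu$ to the root. This is the valuation of Section~\ref{sec:prelim} on $M_{0,m+1}$, with the last point at infinity.

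\begin{definition}
A rooted binary metric tree is \emph{obstructed} if either
\begin{enumerate}[(a)]
\item it has four leaves forming two cherries, and one of its two bounded edges is at least five times as long as the other; or
\item its two branches at the root have different numbers of leaves, and one of them is obstructed.
\end{enumerate}
A trivalent tree with $n=2g+2$ leaves is \emph{obstructed} if it has a vertex whose three branches have distinct numbers of leaves, all less than $n/2$, and one of these branches is obstructed. Branches are always regarded as rooted trees, with their initial edge removed.
\end{definition}

\begin{lemma}\label{lm:obstructed}
If $T$ is obstructed, then the corresponding ring $U_m$ or $R^{(g)}$ has no finite Khovanskii basis at $T$.
\end{lemma}

\begin{proof}
We start with case (a), with cherries $\{1,2\}$ and $\{3,4\}$ and edge lengths $\ell$ and $\ell'\geq5\ell$. Write
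\[
\underline\beta=(u_1+u_2+u_3,\ u_1-u_2-u_3,\ -u_1+u_2-u_3,\ -u_1-u_2+u_3).
\]
The even part of $U_4$ is the ring of symmetric polynomials in the $u_i^2$. We identify it with $S$ through $\Psi(W)=\prod_i(W-u_i^2)$. In the chart $u_1=1$, the valuation is monomial in $(u_2\pm u_3)/2$ with weights $\ell$ and $\ell'$. In these coordinates $\Psi$ has the form~\eqref{eq:plane}. As in the proof of Proposition~\ref{pr:theta}, the valuation on $S$ is a multiple of $v_s$ with $s=1+\ell'/\ell\geq6$. By Proposition~\ref{pr:cuspidal}, the even part of $\gr U_4$ is not finitely generated. Hence neither is $\gr U_4$.

In the remaining cases we argue by induction. Let $T_1,\ldots,T_r$ be the branches at the root or at the distinguished vertex, with $n_1,\ldots,n_r$ leaves. Here $r=2$ or $r=3$, respectively. The valuation is centered at the closed point $o$ of $\Proj U_m$ or $\Proj R^{(g)}$ given by $r$ distinct points with multiplicities $n_i$. For $r=3$ this configuration is stable.

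The affine group acts simply transitively on pairs of distinct points, and $\mathrm{PGL}_2$ on triples. So fixing the barycenters of the $r$ clusters gives formal coordinates $\underline\beta^{(1)},\ldots,\underline\beta^{(r)}$ on the moduli space of ordered configurations, where $\underline\beta^{(i)}$ lists the displacements from the $i$-th barycenter. Since the $n_i$ are distinct, the stabilizer of the configuration in the symmetric group is $\prod_i\Sym_{n_i}$. Thus $\widehat{\mathcal O}_o$ is the completion of $U_{n_1}\otimes\cdots\otimes U_{n_r}$.

The ratios of the coordinates $\delta_\nu$ at adjacent vertices are local equations for the boundary divisors of $T$. So $v_T$ is monomial in the coordinates $\delta_\nu$ of all the branches. On $U_{n_i}$ it differs from $v_{T_i}$ by a positive multiple of the degree. Completion does not change the graded algebra, and we get
\[
\gr_{v_T}\mathcal O_o\cong\gr_{v_{T_1}}U_{n_1}\otimes\cdots\otimes\gr_{v_{T_r}}U_{n_r}.
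\]
Each factor is a quotient of this algebra, and by induction one of them is not finitely generated. We conclude by Lemma~\ref{lm:formal}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genusg}]
The first assertion follows from Proposition~\ref{pr:open}. For the second, we show that a random tree is obstructed with probability tending to one. The condition is invariant under scaling, so we may take the edge lengths to be independent standard exponential variables.

The number of rooted binary trees with $m$ labeled leaves is $(2m-3)!!=m!\,2^m\rho_m$, where $\sum_m\rho_mt^m=1-\sqrt{1-t}$. In particular $\sum_m\rho_m=1$, and $\rho_m$ is asymptotic to a constant times $m^{-3/2}$. For $i<m/2$, the smaller branch at the root has $i$ leaves with probability $\rho_i\rho_{m-i}/\rho_m$. For fixed $i$ this tends to $\rho_i$. Given their sizes, the two branches are independent and uniform.

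Let $\pi_m$ be the probability that a rooted tree with $m$ leaves is not obstructed, and let $\pi:=\limsup_m\pi_m$. Conditioning on the size of the smaller branch gives
\[
\pi\leq\pi\sum_{i\geq1}\rho_i\pi_i .
\]
Since $\pi_4<1$, the sum is less than one. Hence $\pi=0$.

A trivalent tree with $n$ leaves has either an edge splitting the leaves in half, or a unique vertex whose branches have $n_1,n_2,n_3<n/2$ leaves. There are $(n-1)!\,2^{n-1}\rho_{n-1}$ trees in total. So the first case has probability at most $2n\rho_{n/2}^2/\rho_{n-1}=O(n^{-1/2})$. A given triple of sizes has probability at most $2n\rho_{n_1}\rho_{n_2}\rho_{n_3}/\rho_{n-1}$. If $n_1=n_2$, then both exceed $n/4$, and summing over $n_3$ again gives $O(n^{-1/2})$.

Thus, with probability tending to one, the three sizes are distinct and less than $n/2$. Given the sizes, the largest branch is a uniform rooted tree with at least $n/3$ leaves. Since $\pi=0$, it is obstructed with probability tending to one. Lemma~\ref{lm:obstructed} completes the proof.
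\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP}
D.~Abramovich, L.~Caporaso, and S.~Payne.
The tropicalization of the moduli space of curves.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 48(4):765--809, 2015.

\bibitem{And}
D.~Anderson.
Okounkov bodies and toric degenerations.
\emph{Math. Ann.}, 356(3):1183--1202, 2013.

\bibitem{CGK}
D.~Cristofaro-Gardiner and A.~Kleinman.
Ehrhart polynomials and symplectic embeddings of ellipsoids.
\texttt{arXiv:1307.5493}.

\bibitem{CM}
M.~A. Cueto and H.~Markwig.
Tropical geometry of genus two curves.
\texttt{arXiv:1801.00378}.

\bibitem{DO}
I.~Dolgachev and D.~Ortland.
\emph{Point sets in projective spaces and theta functions}.
Ast\'erisque 165, 1988.

\bibitem{DHKRS}
M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e, and T.~Szemberg.
Very general monomial valuations of $\PP^2$ and a Nagata type conjecture.
\texttt{arXiv:1312.5549}.

\bibitem{FZ}
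S.~Fomin and A.~Zelevinsky.
Cluster algebras I: Foundations.
\emph{J. Amer. Math. Soc.}, 15(2):497--529, 2002.

\bibitem{Hel}
P.~A. Helminck.
Tropical Igusa invariants.
\texttt{arXiv:1604.03987}.

\bibitem{HMSV}
B.~Howard, J.~Millson, A.~Snowden, and R.~Vakil.
A description of the outer automorphism of $S_6$, and the invariants of six points in projective space.
\texttt{arXiv:0710.5916}.

\bibitem{Igusa60}
J.~Igusa.
Arithmetic variety of moduli for genus two.
\emph{Ann. of Math. (2)}, 72:612--649, 1960.

\bibitem{Igusa67}
J.~Igusa.
Modular forms and projective invariants.
\emph{Amer. J. Math.}, 89:817--855, 1967.

\bibitem{IW}
N.~Ilten and M.~Wrobel.
Khovanskii-finite valuations, rational curves, and torus actions.
\texttt{arXiv:1807.08780}.

\bibitem{KM}
K.~Kaveh and C.~Manon.
Khovanskii bases, higher rank valuations, and tropical geometry.
\emph{SIAM J. Appl. Algebra Geom.}, 3(2):292--336, 2019.

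\bibitem{Laz}
R.~Lazarsfeld.
\emph{Positivity in algebraic geometry I}.
Springer, Berlin, 2004.

\bibitem{Liu}
Q.~Liu.
Courbes stables de genre 2 et leur sch\'ema de modules.
\emph{Math. Ann.}, 295(2):201--222, 1993.

\bibitem{LXZ}
Y.~Liu, C.~Xu, and Z.~Zhuang.
Finite generation for valuations computing stability thresholds and applications to K-stability.
\emph{Ann. of Math. (2)}, 196(2):507--566, 2022.

\bibitem{MS}
D.~McDuff and K.~Siegel.
Singular algebraic curves and infinite symplectic staircases.
\texttt{arXiv:2404.14702}.

\bibitem{SS}
D.~Speyer and B.~Sturmfels.
The tropical Grassmannian.
\emph{Adv. Geom.}, 4(3):389--411, 2004.

\bibitem{Uni}
\emph{Unicuspidal curves and cluster exchange graphs}.
Preprint, \texttt{arXiv:2612.23562}, 2026.

\bibitem{Zar}
O.~Zariski.
The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface.
\emph{Ann. of Math. (2)}, 76:560--615, 1962.

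\end{thebibliography}
\end{document}
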